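\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\let\emptyset=\varnothing
\newcommand{\NN}{\mathbb N}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sm}{\setminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\title{A Cantor-Bernstein-type theorem for bases of tame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a family of tame matroids on a common ground set has a decomposition into bases whenever it has both a packing and a covering by bases. This was previously known for finitary and cofinitary matroids and their direct sums. Without tameness the statement is false in ZFC, even for two copies of one countable nearly finitary matroid. These results answer three questions of Erde, Gollin, Jo\'o, Knappe and Pitz.
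\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Matroids in this paper may be infinite, in the sense of Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{BDKPW}. Let $(M_i \colon i\in K)$ be a family of matroids on a common ground set~$E$. A family $(B_i\colon i\in K)$ in which each $B_i$ is a base of $M_i$ is a \emph{packing} if the $B_i$ are pairwise disjoint, a \emph{covering} if their union is~$E$, and a \emph{decomposition} if it is both. A matroid is \emph{tame} if each of its circuits has finite intersection with each of its cocircuits.

Our main result is the following theorem, in which $E$ and $K$ may have any cardinality.

\begin{thm}\label{thm:main}
A family of tame matroids on a common ground set has a decomposition if and only if it has both a packing and a covering.
\end{thm}

Erde, Gollin, Jo\'o, Knappe and Pitz~\cite{EGJKP1} proved this for infinitely many copies of the cycle matroid of a connected graph, whose bases are the spanning trees. They then extended it to families in which each matroid is finitary (all circuits are finite) or cofinitary (all cocircuits are finite)~\cite{EGJKP2}, which settled the case of finitely many spanning trees. Jo\'o~\cite{Joo} found a shorter proof and a more general form of that result, for direct sums of a finitary and a cofinitary matroid. All of these matroids are tame.

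The first of three questions in \cite[\S1.2]{EGJKP2} asks whether the result extends to tame matroids, or at least to graphic matroids or $\Psi$-matroids. Both of the latter classes consist of tame matroids, so Theorem~\ref{thm:main} answers all parts of this question.

Let us spell out a consequence for graphs. Given a set $\Psi$ of ends of a connected locally finite graph~$G$, a \emph{$\Psi$-tree} is a maximal set of edges that does not contain the edge set of a topological circle all of whose ends lie in~$\Psi$. Ordinary and topological spanning trees are the two extreme cases, where $\Psi$ contains no ends or all ends. Bowler and Carmesin~\cite{BCgames} showed that the $\Psi$-trees are the bases of a tame matroid whenever $\Psi$ is Borel. In general this matroid has no finitary or cofinitary description of the kind above.

\begin{cor}
Let $\Psi_1,\dots,\Psi_k$ be Borel sets of ends of a connected locally finite graph~$G$. Suppose that $\Psi_i$-trees, one for each $i$, can be chosen so as to be pairwise disjoint, and can also be chosen so as to cover $E(G)$. Then they can be chosen so as to partition $E(G)$. \qed
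\end{cor}

Under the Continuum Hypothesis, Theorem~\ref{thm:main} fails for arbitrary matroids \cite[Theorem~1.5]{EGJKP2}. The other two questions in \cite{EGJKP2} ask whether there is a counterexample in ZFC, and whether the theorem holds for nearly finitary matroids and their duals. Here $M$ is \emph{nearly finitary} if every base of $M$ has finite complement in each larger set all of whose finite subsets are independent. A single explicit example answers both questions.

\begin{thm}\label{thm:example}
There is a nearly finitary matroid $M$ on $\NN$ such that the family $(M,M)$ has a packing and a covering but no decomposition.
\end{thm}

Taking complements shows that the same holds for the dual of $M$.

We derive Theorem~\ref{thm:main} from the following statement about the greedy algorithm.

\begin{thm}\label{thm:greedy}
Let $M$ be a tame matroid whose ground set is the disjoint union of two bases $P$ and~$R$. Then there is a linear order $<$ on $P$ such that for every $X\subseteq R$ the union of $X$ and
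\[
g(X):=\bigl\{p\in P\colon p\notin \cl(X\cup\{q\in P\colon q<p\})\bigr\}
\]
is a base of $M$.
\end{thm}

Since $g$ reverses inclusions, one can then argue as in the fixed-point proof of the Cantor-Bernstein theorem. This combination of greedy choices with the Knaster-Tarski theorem was used by Fleiner~\cite{Fleiner} for finite matroids. If $M$ is finitary then any well-order of $P$ satisfies Theorem~\ref{thm:greedy}, and exchanges governed by a well-order are the basis of the proofs in \cite{EGJKP1} and~\cite{Joo}. If $M$ is cofinitary then any reverse well-order will do. The new difficulty is to find an order when infinite circuits and infinite cocircuits both occur. We shall show that in a tame matroid they stay far enough apart for a breadth-first search to produce one.

Section~\ref{sec:prelim} collects the background on infinite matroids. Section~\ref{sec:tame} contains our results on circuits and cocircuits, from which we deduce Theorems~\ref{thm:greedy} and~\ref{thm:main} in Section~\ref{sec:CB}. Section~\ref{sec:example} proves Theorem~\ref{thm:example}, and Section~\ref{sec:open} describes a problem that we leave open.

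\section{Infinite matroids}\label{sec:prelim}

We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\sm\{e\}$. A \emph{matroid} $M$ on $E$ is given by a collection of \emph{independent} subsets of $E$ satisfying the following axioms.
\begin{enumerate}
\item[(I1)] The empty set is independent.
\item[(I2)] Subsets of independent sets are independent.
\item[(I3)] If $I$ is independent but not maximal, and $B$ is maximal independent, then $I+x$ is independent for some $x\in B\sm I$.
\item[(IM)] Every independent subset of a set $X\subseteq E$ extends to a maximal independent subset of $X$, called a \emph{base of $X$}.
\end{enumerate}
We denote closure by $\cl$, the dual by $M^*$, and restriction, deletion and contraction by $M|X$, $M\sm X$ and $M/X$. A set is \emph{independent over $X$} if it is disjoint from $X$ and independent in $M/X$. A set $Y$ has \emph{finite rank over $X$} if $Y\subseteq\cl(X\cup F)$ for some finite $F\subseteq Y$; equivalently, no infinite subset of $Y$ is independent over $X$. We omit the words `over $X$' when $X=\emptyset$.

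We use the following standard facts; see \cite{BDKPW} and \cite[\S\S2 and 4]{BCgames}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:orth} A circuit and a cocircuit never meet in exactly one element. The cocircuits are the complements of the hyperplanes, and a set is spanning if and only if it meets every cocircuit.
\item\label{F:paint} If $X$ and $Y$ partition $E-e$, then $e$ lies in a circuit contained in $X+e$ or in a cocircuit contained in $Y+e$.
\item\label{F:fund} Let $B$ be a base, $e\notin B$ and $f\in B$. There is a unique circuit $C(e,B)$ in $B+e$ and a unique cocircuit $D(f,B)$ in $(E\sm B)+f$. We have $f\in C(e,B)$ if and only if $e\in D(f,B)$, and in that case $B-f+e$ is a base. By \ref{F:orth}, every circuit $C$ is covered by the circuits $C(e,B)$ with $e\in C\sm B$.
\item\label{F:minor} Every circuit $C'$ of $M/X\sm Y$ satisfies $C'\subseteq C\subseteq C'\cup X$ for some circuit $C$ of $M$. Every cocircuit $D'$ of it satisfies $D'\subseteq D\subseteq D'\cup Y$ for some cocircuit $D$ of $M$. In particular, tameness is preserved by minors, as well as by duals and direct sums.
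\item\label{F:over} Let $B_X$ be any base of $X$. A set $A\subseteq E\sm X$ is independent over $X$ if and only if $A\cup B_X$ is independent. Hence, if $A$ is independent over $X$ and $A'$ is independent over $X\cup A$, then $A$ is independent over $X\cup A'$.
\item\label{F:rank} If $B,B'$ are bases and $B\sm B'$ is finite, then $|B\sm B'|=|B'\sm B|$. The sets of finite rank are closed under subsets and finite unions, and a set of infinite rank has infinite rank over every finite set.
\end{enumerate}

The \emph{fundamental graph} $\Gamma_B$ of a base $B$ is the bipartite graph on $E$ in which $e\notin B$ is adjacent to $f\in B$ if $f\in C(e,B)$. By \ref{F:fund}, it is also the fundamental graph of the base $E\sm B$ of $M^*$. For completeness we prove two more well-known facts.

\begin{lemma}\label{lem:sum}
If $E$ is partitioned into sets with no edges of $\Gamma_B$ between them, then $M$ is the direct sum of its restrictions to these sets.
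\end{lemma}

\begin{proof}
Let $A$ be one of the sets. Then $B\cap A$ is a base of $A$ and $B\sm A$ is a base of $E\sm A$. By two applications of \ref{F:over}, the union of any base of $A$ with any base of $E\sm A$ is independent. So no circuit meets both $A$ and $E\sm A$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $B$ be a base of $M$. Then $E\sm B$ has finite rank in $M$ if and only if $B$ has finite rank in $M^*$.
\end{lemma}

\begin{proof}
By duality it suffices to prove the forward implication. Extend a finite base $F$ of $E\sm B$ to a base $B'\subseteq F\cup B$ of $M$. The set $U=B\sm B'$ is finite by \ref{F:rank}. For $u\in B\cap B'$, the hyperplane $\cl(B'-u)$ contains $E\sm B$, so $D(u,B')\subseteq U+u$. Thus $U$ spans $B$ in $M^*$.
\end{proof}

\section{Circuits and cocircuits in tame matroids}\label{sec:tame}

Call a set $Z\subseteq E$ \emph{circuit-like} if, for every $X\subseteq E$ and every cocircuit $D$, the set $Z\cap\cl(X\cup D)$ has finite rank over~$X$. Subsets and finite unions of circuit-like sets are circuit-like. Taking $X=\emptyset$ shows that
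\begin{equation}\label{eq:finite}
\text{an independent circuit-like set meets every cocircuit in a finite set.}
\end{equation}
We show in this section that circuits of tame matroids are circuit-like, and that this property can be passed along the edges of a fundamental graph.

A \emph{staircase} for a base $B$ is a pair of infinite sequences $x_1,x_2,\ldots\in B$ and $y_1,y_2,\ldots\in E\sm B$ such that $x_i\in C(y_i,B)$ for all $i$, and $x_i\notin C(y_j,B)$ whenever $i<j$. Note that neither sequence has repetitions.

\begin{lemma}\label{lem:stair}
Given a staircase for $B$, let $X=\{x_1,x_2,\dots\}$ and $Y=\{y_1,y_2,\dots\}$, and suppose that $X$ meets every cocircuit in a finite set. Then $B'=(B\sm X)\cup Y$ is a base, and each $f\in B$ lies in only finitely many of the circuits $C(y_i,B)$.
\end{lemma}

\begin{proof}
By the definition of a staircase,
\[
D(x_i,B)\cap B'\subseteq\{y_j\colon j\le i\}\quad\text{and}\quad C(y_i,B)\sm B'\subseteq\{x_j\colon j\ge i\}.
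\]
A circuit contained in $B'$ would contain some $y_i$, and for the least such $i$ it would meet $D(x_i,B)$ exactly in $y_i$. A cocircuit disjoint from $B'$ would meet $X$ in a non-empty finite set, and for the greatest $i$ with $x_i$ in this set it would meet $C(y_i,B)$ exactly in $x_i$. Both are impossible by \ref{F:orth}, so $B'$ is a base.

The second assertion is clear for $f\in X$. If $f\in B\sm X$, then $D(f,B')$ meets $X$ in a finite set, so $D(f,B')\cap C(y_i,B)\subseteq\{f\}$ for all large $i$. By \ref{F:orth}, $f\notin C(y_i,B)$ for these~$i$.
\end{proof}

The next lemma is the central one.

\begin{lemma}\label{lem:link}
Let $C$ be a circuit and $D$ a cocircuit of a tame matroid $N$. If $C\cup D=E(N)$ and $|C\cap D|=2$, then $D$ has finite rank.
\end{lemma}

\begin{proof}
Call $(N,C,D,e,f)$ a \emph{link} if $N$, $C$ and $D$ form a counterexample and $C\cap D=\{e,f\}$. In a link, $C\sm D$ is an independent hyperplane, so $C-e$ is a base with complement $D-f$. By Lemma~\ref{lem:rank}, $D$ has infinite rank in $N$ precisely when $C$ has infinite rank in $N^*$. Hence $(N^*,D,C,e,f)$ is a link too.

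\begin{claim}
For every link $(N,C,D,e,f)$ there are $c\in C\sm D$ and $D'\subseteq D-f+c$ such that $(N',C-f,D',e,c)$ is a link, where $N'$ arises from $N$ by contracting $f$ and deleting $(D-f)\sm D'$.
\end{claim}

To see this, consider the base $B=C-e$, for which $C(e,B)=C$ and $D(f,B)=D$. Suppose that $D(x,B)$ has finite rank for every $x\in B-f$. As $D$ has infinite rank, we can recursively choose
\[
y_i\in D\sm\bigl(\cl(\{f\})\cup D(x_1,B)\cup\dots\cup D(x_{i-1},B)\bigr)
\]
and then $x_i\in C(y_i,B)\cap(B-f)$. This gives a staircase. The $x_i$ lie in $C$, so by tameness each cocircuit contains only finitely many of them. But $f\in C(y_i,B)$ for all $i$, contrary to Lemma~\ref{lem:stair}.

So $D':=D(c,B)$ has infinite rank for some $c\in B-f=C\sm D$. Then $B-f$ is a base of $N'$, with fundamental circuit $C-f$ at $e$ and fundamental cocircuit $D'$ at $c$. These two sets cover $E(N')$ and meet in $\{e,c\}$, and $D'$ has infinite rank in $N'$ by \ref{F:rank}. This proves the claim.

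Now suppose that there is a link $(N_0,C_0,D_0,e,f_0)$. Applying the claim and its dual alternately, we obtain links $(N_n,C_n,D_n,e,f_n)$ for $n\in\NN$, where $N_{n+1}$ arises from $N_n$ as follows.
\begin{itemize}
\item If $n$ is even, then $f_{n+1}\in C_n\sm D_n$. We contract $f_n$ and delete a subset of $D_n\sm C_n$.
\item If $n$ is odd, then $f_{n+1}\in D_n\sm C_n$. We delete $f_n$ and contract a subset of $C_n\sm D_n$.
\end{itemize}
The sets $C_n\sm D_n$ form a decreasing sequence of subsets of $Z:=C_0\sm D_0$, and the sets $D_n\sm C_n$ form a decreasing sequence of subsets of $W:=D_0\sm C_0$. In particular, $f_n\in Z$ for odd $n$ and $f_n\in W$ for even $n>0$. Put
\begin{align*}
X&=\{f_n\colon n\text{ even}\}\cup\bigl(Z\sm\{f_n\colon n\text{ odd}\}\bigr),\\
Y&=\{f_n\colon n\text{ odd}\}\cup\bigl(W\sm\{f_n\colon n\text{ even}\}\bigr).
\end{align*}
These sets partition $E(N_0)-e$. Every element that we ever contract lies in $X$, and every element that we ever delete lies in $Y$.

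Suppose that $N_0$ has a circuit $C$ with $e\in C\subseteq X+e$. Since $C\cap D_0$ is finite, there is an even $n>0$ such that $C$ contains no $f_m$ with $m\ge n$ even. We have $D_n\subseteq W+e$, and $D_n$ contains no $f_m$ with $m<n$. Hence $C\cap D_n=\{e\}$. By \ref{F:minor}, $N_0$ has a cocircuit $D$ with $D_n\subseteq D\subseteq D_n\cup Y$. Then $C\cap D=\{e\}$, contradicting \ref{F:orth}.

By \ref{F:paint}, it follows that $N_0$ has a cocircuit $D$ with $e\in D\subseteq Y+e$. Since $D\cap C_0$ is finite, there is an odd $n$ such that $D$ contains no $f_m$ with $m\ge n$ odd. Now $C_n\subseteq Z+e$, so $C_n\cap D=\{e\}$ as before. Extending $C_n$ to a circuit of $N_0$ inside $C_n\cup X$, we again contradict \ref{F:orth}.
\end{proof}

To apply this lemma we need to pass to minors in which a given set keeps infinite rank.

\begin{lemma}\label{lem:skew}
Let $S$ be independent, and let $X$ and $D$ be sets such that some infinite $J\subseteq S\cap\cl(X\cup D)$ is independent over $X$. Suppose that $K$ is independent over $S$ and that $X\subseteq\cl(S\cup(K\cap X))$. Then $D$ has infinite rank over $K$.
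\end{lemma}

\begin{proof}
The set $K\sm X$ is independent over $S\cup(K\cap X)$, whose closure contains $X\cup J$. So $K\sm X$ is independent over $X\cup J$, and by \ref{F:over} the set $J$ is independent over $X\cup K$. As $J\subseteq\cl(X\cup K\cup D)$, the set $D$ has infinite rank over $X\cup K$, and therefore over~$K$.
\end{proof}

\begin{lemma}\label{lem:circuit}
Every circuit of a tame matroid $M$ is circuit-like.
\end{lemma}

\begin{proof}
Otherwise there are a circuit $C$, a cocircuit $D$, a set $X$ and an infinite set $J\subseteq C\cap\cl(X\cup D)$ that is independent over $X$. Replacing $X$ by $X\sm D$, we may assume that $X$ lies in the hyperplane $E\sm D$. Let $S$ be a base of $C\sm D$. It omits only finitely many elements of $C$, so we may assume that $J\subseteq S$. Extend $S$ first to a base of $S\cup X$ and then to a base $S\cup K$ of $E\sm D$, where $K\cap S=\emptyset$. Then $K$ avoids $C\cup D$, and by Lemma~\ref{lem:skew} the set $D$ has infinite rank in
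\[
N:=(M/K)|(C\cup D).
\]
Fix $d_0\in D$, choosing it in $C$ if possible. Then $B:=S+d_0$ is a base of $N$, and $D$ is the fundamental cocircuit of $d_0$. By Lemma~\ref{lem:rank}, $S$ has infinite rank in $N^*$.

We claim that $S$ is covered by finitely many circuits of $N$, each meeting $D$ in exactly two elements. If $C\cap D\ne\emptyset$, then $S=C\sm D$. In this case \ref{F:fund}, applied to the base $K\cup B$ of $M$, shows that the circuits $C_N(d,B)$ with $d\in(C\cap D)-d_0$ are as required.

If $C\cap D=\emptyset$, then $C=S+c_0$ for some $c_0$, and $C$ is a circuit of $N$. Pick $d\in D\sm\cl_N(\{d_0\})$ and $c\in C_N(d,B)\cap S$, and let $B'=B-c+d$. By \ref{F:fund}, $C$ is covered by $C_N(c,B')$ and $C_N(c_0,B')$. The first of these is $C_N(d,B)$, which meets $D$ in $\{d,d_0\}$. The second avoids $c$, so it is not contained in $C$. It therefore meets $D$, and by \ref{F:orth} it does so in $\{d,d_0\}$. This proves the claim.

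One of these circuits, $C'$ say, has infinite rank in $N^*$. Let $C'\cap D=\{e,f\}$. Extend $C'\sm D$ by a set $K'$ to a base of the hyperplane $C\sm D$ of $N$. This base omits at most one element of $C\sm D$. Contract $K'$ and delete the omitted element, if there is one, to obtain a tame matroid $N'$ on $C'\cup D$. The sets $C'$ and $D$ are the fundamental circuit of $e$ and the fundamental cocircuit of $f$ for the base $K'\cup(C'-e)$ of $N$, so they are a circuit and a cocircuit of $N'$. The dual of $N'$ arises from $N^*$ by deleting $K'$ and contracting at most one element, so $C'$ has infinite rank in it. By Lemma~\ref{lem:rank}, applied to the base $C'-e$, the set $D$ has infinite rank in $N'$. This contradicts Lemma~\ref{lem:link}.
\end{proof}

\begin{lemma}\label{lem:support}
Let $B$ be a base of a tame matroid $M$, and let $Z\subseteq E\sm B$ be circuit-like. Then $S:=B\cap\bigcup_{z\in Z}C(z,B)$ is circuit-like.
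\end{lemma}

\begin{proof}
Otherwise there are a cocircuit $D$ and a set $X$ such that some infinite subset of $S\cap\cl(X\cup D)$ is independent over $X$. Extend $S$ first to a base of $S\cup X$ and then to a base $S\cup K$ of $S\cup X\cup D$, where $K\cap S=\emptyset$. By Lemma~\ref{lem:skew}, some infinite $I\subseteq D$ is independent over $K$.

In $M/K$, the set $S$ is a base of $S\cup I$. Extend $I$ to another base $I\cup S_1$ of $S\cup I$ in $M/K$, with $S_1\subseteq S\sm I$. The set $J:=S\sm S_1$ is infinite, since otherwise $I\cap S$ and, by \ref{F:rank}, $I\sm S$ would both be finite. With $X':=K\cup S_1$, we have that
\begin{equation}\label{eq:witness}
J\text{ is independent over }X'\qquad\text{and}\qquad J\cup Z\subseteq\cl(S)\subseteq\cl(X'\cup D).
\end{equation}

As $Z$ is circuit-like, there is a finite $Z_0\subseteq Z$ with $Z\subseteq\cl(X'\cup Z_0)$. Let $J_0$ be the intersection of $J$ with $\bigcup_{z\in Z_0}C(z,B)$. Then $X'\cup J_0$ spans $Z_0$, and hence $Z$. Each $z\in Z$ lies outside the independent set $S\cup K=X'\cup J$, and $C(z,B)$ is the only circuit in $(S\cup K)+z$. It follows that $C(z,B)-z\subseteq X'\cup J_0$ for every $z\in Z$. Thus $S\subseteq X'\cup J_0$, that is, $J=J_0$.

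So $J$ is covered by finitely many circuits, and is circuit-like by Lemma~\ref{lem:circuit}. This contradicts~\eqref{eq:witness}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $B$ be a base of a tame matroid. Let $x_1,x_2,\dots$ and $y_1,y_2,\dots$ be such that, in $\Gamma_B$, each $x_i$ is adjacent to $y_i$ but to no $y_j$ with $j>i$. If $X=\{x_1,x_2,\dots\}$ is circuit-like and is contained in $B$ or in $E\sm B$, then $Y=\{y_1,y_2,\dots\}$ is circuit-like.
\end{lemma}

\begin{proof}
If $X\subseteq E\sm B$, then $y_i\in B\cap C(x_i,B)$ and Lemma~\ref{lem:support} applies. If $X\subseteq B$, then the sequences form a staircase, and $B'=(B\sm X)\cup Y$ is a base by \eqref{eq:finite} and Lemma~\ref{lem:stair}. Since $C(y_i,B)\sm B'\subseteq X$, we see from \ref{F:fund} that $y_i\in C(x,B')$ for some $x\in X$. Now apply Lemma~\ref{lem:support} to $B'$ and $X$.
\end{proof}

A set is \emph{cocircuit-like} if it is circuit-like in $M^*$. By duality, cocircuits of tame matroids are cocircuit-like, and Lemma~\ref{lem:step} holds for cocircuit-like sets as well.

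\section{A Cantor-Bernstein theorem for tame matroids}\label{sec:CB}

Call a linear order on a set $A\subseteq E$ \emph{good} if every non-empty subset of $A$ that lies in a circuit has a greatest element, and every non-empty subset of $A$ that lies in a cocircuit has a least element.

\begin{lemma}\label{lem:level}
Let $M$ be a tame matroid whose ground set is the disjoint union of two bases $P$ and $R$, and let $\Gamma=\Gamma_P\cup\Gamma_R$. For every $v\in E$ and $n\in\NN$, the set $L_n$ of vertices at distance $n$ from $v$ in $\Gamma$ has a good order.
\end{lemma}

\begin{proof}
The graph $\Gamma$ is bipartite with classes $P$ and $R$. So each $L_n$ is contained in $P$ or in $R$, and is independent in both $M$ and $M^*$. By \eqref{eq:finite} and its dual, it suffices to find a linear order $\prec$ on $L_n$ such that
\begin{itemize}
\item[$(*)$] every infinite strictly decreasing sequence has an infinite circuit-like subset, and every infinite strictly increasing sequence has an infinite cocircuit-like subset.
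\end{itemize}
We do this by induction on $n$, the case $n=0$ being trivial.

Fix a well-order $\lhd$ of $E$. The \emph{parent} of $y\in L_{n+1}$ is its $\lhd$-least neighbour in $L_n$, and $y$ is a \emph{child} of its parent. Every $x\in E$ has a fundamental circuit $C_x$ with respect to one of $P$ and $R$, and a fundamental cocircuit $D_x$ with respect to the other. Its neighbours in $\Gamma$ are the elements of $(C_x\cup D_x)-x$. Order elements of $L_{n+1}$ with different parents as their parents are ordered by $\prec$. Among the children of $x$, put those in $C_x$ first, in the reverse of the order $\lhd$, and then the others, in the order $\lhd$.

Consider an infinite strictly decreasing sequence in $L_{n+1}$. If infinitely many of its terms have the same parent $x$, then infinitely many lie in $C_x$, because the other children of $x$ are well-ordered. In this case we are done by Lemma~\ref{lem:circuit}.

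Otherwise there is a subsequence whose parents strictly decrease. By induction, we can thin it out so that the set of parents is circuit-like. Thinning it out again, we may assume that for some $B\in\{P,R\}$ all terms are adjacent to their parents in $\Gamma_B$. Choose $x_1\lhd x_2\lhd\cdots$ among these parents, and let $y_i$ be the term whose parent is $x_i$. If $i<j$, then $x_i$ is not adjacent to $y_j$, since $x_j$ is the $\lhd$-least neighbour of $y_j$ in $L_n$. By Lemma~\ref{lem:step}, the set $\{y_1,y_2,\dots\}$ is circuit-like.

Increasing sequences are treated dually. Indeed, an infinite strictly increasing sequence of children of $x$ has only finitely many terms in $C_x$, so all its remaining terms lie in $D_x$. If instead the parents strictly increase along a subsequence, we use the dual of Lemma~\ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $\Gamma=\Gamma_P\cup\Gamma_R$. No element of $R$ is a loop, so each component of $\Gamma$ meets $P$. Choose a root in $P$ for each component, and split the component into \emph{levels} $L_0,L_1,\dots$ according to the distance from its root. Then $P$ is the union of all levels of even index. Let $P_0$ be the union of the levels of index $0$ modulo $4$, and $P_1$ the union of the levels of index $2$ modulo~$4$. By Lemma~\ref{lem:level}, there is a linear order $<$ on $P$ that induces a good order on each level in $P$, and in which all of $P_0$ precedes all of $P_1$.

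For $j\in\{0,1\}$, the set $R\cup P_j$ is partitioned by the sets $L_{n-1}\cup L_n\cup L_{n+1}$, where $L_n$ ranges over the levels in $P_j$ and $L_{-1}=\emptyset$. No edge of $\Gamma$ joins two parts of this partition. The matroid $M\sm P_1$ has the base $R$, with fundamental graph $\Gamma_R-P_1$. The matroid $M/P_0$ has the base $P_1$, with fundamental graph $\Gamma_P-P_0$. By Lemma~\ref{lem:sum}, each of these two matroids is the direct sum of its restrictions to the parts of the corresponding partition.

Now fix $X\subseteq R$ and consider the minors
\[
N_0=(M/X)|P_0\qquad\text{and}\qquad N_1=\bigl(M/(X\cup P_0)\bigr)|P_1
\]
of $M\sm P_1$ and $M/P_0$, respectively. Each $N_j$ is a direct sum of matroids on single levels. So every circuit of $N_j$ lies in one level, and by \ref{F:minor} it lies in a circuit of $M$. It therefore has a greatest element. Likewise, every cocircuit of $N_j$ has a least element.

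The set $g(X)\cap P_j$ consists of those $p\in P_j$ that are not spanned in $N_j$ by the smaller elements of $P_j$. It omits the greatest element of each circuit of $N_j$, so it is independent. It contains the least element of each cocircuit of $N_j$, because all smaller elements lie in the complementary hyperplane, so it is spanning. Thus $g(X)\cap P_j$ is a base of $N_j$ for $j=0,1$. As $X$ is independent, it follows that $X\cup g(X)$ is a base of $X\cup P$, and hence of $M$.
\end{proof}

\begin{thm}\label{thm:common}
Let $M$ and $N$ be tame matroids on the same ground set. If some base of $M$ is independent in $N$ and some base of $N$ is independent in $M$, then $M$ and $N$ have a common base.
\end{thm}

\begin{proof}
Let $P$ be a base of $M$ that is independent in $N$, and let $R$ be a base of $N$ that is independent in $M$. In both matroids, $P\cap R$ is independent and $P\cup R$ is spanning. After contracting the former set and restricting to the latter, we may assume that the ground set is the disjoint union of $P$ and $R$.

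Extend $R$ to a base $R\cup P'$ of $M$, with $P'\subseteq P$. Apply Theorem~\ref{thm:greedy} to the bases $P\sm P'$ and $R$ of $M/P'$, and put $\alpha(X)=P'\cup g(X)$. Then $\alpha$ is an inclusion-reversing map from the subsets of $R$ to the subsets of $P$, and $X\cup\alpha(X)$ is always a base of $M$. Symmetrically, there is an inclusion-reversing map $\beta$ from the subsets of $P$ to the subsets of $R$ such that $Y\cup\beta(Y)$ is always a base of $N$.

The map $\beta\circ\alpha$ preserves inclusions, so by the Knaster-Tarski theorem~\cite{Tarski} it has a fixed point $X$. With $Y=\alpha(X)$, the set $X\cup\alpha(X)=\beta(Y)\cup Y$ is a common base.
\end{proof}

It remains to encode a family of matroids by two matroids. This reduction is standard; compare~\cite{BCpack}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The forward implication is clear. Let $(M_i\colon i\in K)$ be a family of tame matroids on $E$ with a packing and a covering. Let $M$ be the direct sum of copies of the $M_i$ on the sets $E\times\{i\}$. Let $N$ be the finitary matroid on $E\times K$ whose independent sets contain at most one element of each set $\{e\}\times K$. Both matroids are tame.

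The packing corresponds to a base of $M$ that is independent in $N$. The covering corresponds to a base of $M$ that contains a base of $N$. By Theorem~\ref{thm:common} there is a common base $\bigcup_{i\in K}B_i\times\{i\}$, and then $(B_i\colon i\in K)$ is a decomposition.
\end{proof}

\section{A nearly finitary counterexample}\label{sec:example}

Our example is obtained from a finitary matroid by lowering the size of some bases by one, in a way that depends on their class modulo finite sets. Choosing bases class by class is an idea of Bowler and Geschke~\cite{BG}, developed further by Gollin and Jo\'o~\cite{GJ}; their constructions use forms of Martin's Axiom. Limits of counting functions are used to select bases in the recent ZFC counterexample to the Packing/Covering Conjecture~\cite{OAI}. The pair of matroids constructed there has no covering, so it does not itself bear on Theorem~\ref{thm:example}.

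\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\NN=\{0,1,2,\dots\}$ and $E_n=\{0,1,\dots,2n\}$. For $S\subseteq\NN$ put
\[
h_n(S)=|S\cap E_n|-n\qquad\text{and}\qquad h(S)=\limsup_{n\to\infty}h_n(S).
\]
Call $S$ \emph{sparse} if $h_n(S)\le1$ for all $n$. Let $t(S)=1$ if $S$ has finite symmetric difference with the set of even numbers or with the set of odd numbers, and $t(S)=0$ otherwise. Declare $S$ to be independent if it is sparse and $h(S)\le t(S)$.

Adding an element to a set raises $h$ by one and leaves $t$ unchanged. In particular, every proper subset of a sparse set is independent, which gives (I1) and (I2).

For (IM), let $I\subseteq X$ be independent. Sparseness has finite character, so $I$ extends to a maximal sparse subset $J$ of $X$. If $J$ is independent, we are done. Otherwise $h(J)=1$, $t(J)=0$ and $J\ne I$. Pick $x\in J\sm I$. Then $J-x$ is independent and contains $I$. Adding any element to it produces a set with $h=1$ and $t=0$, so it is maximal.

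An independent set $I$ with $h(I)=t(I)$ is clearly maximal. If instead $h(I)<t(I)$, then $h_n(I)=1$ for only finitely many $n$. Let $F=E_m$ for the greatest $m$ with $h_m(I)=1$, and let $F=\emptyset$ if there is none. Then $I+x$ is independent for each of the infinitely many $x\notin I\cup F$. So the maximal independent sets are exactly the sparse sets $B$ with $h(B)=t(B)$.

For (I3), let $I$ and $F$ be as above and let $B$ be maximal. It suffices to show that $B\not\subseteq I\cup F$, so suppose otherwise. As $B$ is sparse, $|B\cap F|\le|I\cap F|$. Hence, for all large $n$,
\[
h_n(I)-h_n(B)\ge|(I\sm B)\cap(E_n\sm F)|\ge0.
\]
Since $h(B)\ge0$ and $h(I)\le1$, the set $I\sm B$ must be finite, and so is $B\sm I\subseteq F$. Therefore $t(I)=t(B)=h(B)\le h(I)$, a contradiction.

We have thus defined a matroid $M$. The sets all of whose finite subsets are independent are the sparse sets. Every base $B$ has $h(B)\ge0$, so a sparse superset of $B$ has at most one further element. Hence $M$ is nearly finitary.

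The sets $\{0,2,4,6,\dots\}$ and $\{0,1,3,5,\dots\}$ have $t=1$, and $h_n=1$ for all $n$. So they are bases, and they form a covering. The sets $\{1,4,5,8,9,\dots\}$ and $\{2,3,6,7,\dots\}$, which split the positive integers according to their residues modulo $4$, have $t=0$, and $h_n=0$ for all $n$. So they are bases too, and they form a packing.

Finally, suppose that $B$ and $B'=\NN\sm B$ are both bases. Then $t(B)=t(B')$, and $h_n(B)+h_n(B')=1$ for all $n$. If $t(B)=0$, then $h_n(B)\le0$ and $h_n(B')\le0$ for large $n$, which is impossible. If $t(B)=1$, then both sequences are eventually constant, so both are eventually equal to $1$. This is impossible as well.
\end{proof}

\section{An open problem}\label{sec:open}

Extending a theorem of Kundu and Lawler~\cite{KL}, Jo\'o~\cite{Joo} proved the following. If $I_0$ and $I_1$ are common independent sets of two finitary matroids $M_0$ and $M_1$, then there is a common independent set that spans $I_0$ in $M_0$ and $I_1$ in $M_1$. For tame matroids, Theorem~\ref{thm:common} gives this conclusion when each $I_i$ is a base of $M_i$. We do not know whether it holds for tame matroids without that assumption. Our proof of Theorem~\ref{thm:greedy} uses the fundamental graph of $P$ to separate the levels in $P_1$ from one another, and this step is not available when $P$ is merely independent.

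\end{document}
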